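# Selection Rule for Pseudoquantum States of Parametrically Driven Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walking droplets have prompted the proposal that the parametrically driven nonlinear Schrödinger equation (DNLSE) has quantized levels and "pseudoentangled" soliton trains of its own. Such states can be observed only if they are stable. In this paper we derive a stability selection rule for the phase-locked standing waves of the damped cubic DNLSE, valid at every amplitude and every level number. A level in a box can be stable only if twice the net drive lies between two adjacent eigenvalues of an associated linear Schrödinger equation (LSE). For a defocusing fluid the rule is sufficient at every positive damping. For a focusing fluid it is sufficient above a damping threshold, which is bounded explicitly. Trains of solitons with alternating signs can be stable at arbitrarily large separation, whereas in-phase trains on a stable background are always unstable. The key step is a monotonicity law for a complex eigenvalue, which carries information from the integrable limit to finite drive.

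## I. Historical Background

Droplets walking on a vibrated bath reproduce several effects usually associated with quantum particles [1,2]. Akbari-Moghanjoughi [3] argued that the driven fluid shows such effects even without a droplet. In that work the standing waves of the DNLSE are orbits of a pseudoparticle in a Sagdeev potential. Walls quantize the pseudoenergy, and orbits near the separatrix give trains of distant solitons, called pseudoentangled. Only the existence of these states was considered. Here we determine which of them persist. We include damping, and in place of the Helmholtz potential of the examples in [3] we take the Duffing potential, which is the one that governs Faraday waves in a channel [4].

Much is known about single solitons of this equation. The stability diagram of the bright soliton was obtained in [5], dark solitons were treated in [6], and higher dimensions in [7]. Hu and Shen [8] recently proved spectral stability of the bright soliton for net drives up to the first instability threshold of the undamped equation, and found the small-damping correction to that threshold.

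Less is known about periodic waves. Umeki [9] studied co-periodic perturbations numerically. The closest work is that of Barashenkov and Molchan [10]. They proved that one cn wave and one dn wave are unstable, and that the second dn wave is unstable in part of the parameter space. They examined the remaining cn wave perturbatively and numerically, for drives close to the damping. The undriven waves are understood through integrability [11,12], which the drive destroys. To our knowledge, stability of the driven waves against perturbations of all wavelengths has not been proved before. We prove it throughout the range where it is possible. The results are Theorem 1 for trains and Theorem 2 for levels in a box.

## II. Phase-Locked Pseudoparticles

Consider
$$i\Psi_t+\Psi_{xx}+2g|\Psi|^2\Psi+i\Gamma\Psi=F_0e^{2i\Omega t}\Psi^*,\qquad 0<\Gamma<F_0,\tag{1}$$
with $g=1$ (focusing) or $g=-1$ (defocusing). Put $\Psi=e^{i(\Omega t+\chi)}\psi$, where $F_0e^{-2i\chi}=H+i\Gamma$. The *net drive* $H=\pm\sqrt{F_0^2-\Gamma^2}$ labels the two locked phases. A real stationary profile $\psi=\Phi(x)$ obeys the pseudoforce equation
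$$\Phi''=(\Omega+H)\Phi-2g\Phi^3.\tag{2}$$
Whenever we vary $\Gamma$ we hold $H$ fixed, so that $\Phi$ does not change.

Up to sign and translation, the nonconstant periodic solutions are $\Phi=\beta\phi(\beta x)$ with $\beta^2\omega=\Omega+H$ and $\phi'^2=\omega\phi^2-g\phi^4+C$. Writing $m=k^2\in(0,1)$ and $m'=1-m$, they are as follows.

| $g$ | $\phi$ | $\omega$ | $C$ |
|---|---|---|---|
| $1$ | $k\,\mathrm{cn}$ | $2m-1$ | $mm'$ |
| $1$ | $\mathrm{dn}$ | $2-m$ | $-m'$ |
| $-1$ | $k\,\mathrm{sn}$ | $-1-m$ | $m$ |

The pseudoenergy is $\beta^4C/2$. For cn and sn waves the peak intensity is $U=\max\Phi^2=\beta^2m$.

Let $K$ and $E$ be the complete elliptic integrals. The function $u=\phi^2$ has period $2K$ and satisfies $u''=-6gu^2+4\omega u+2C$. For the cn wave, averaging over a period gives
$$a:=\overline u=\frac EK-m',\qquad \overline{u^2}=\frac{2\omega a+C}3,\qquad \overline{\phi'^2}=\frac{\omega a+2C}3.\tag{3}$$

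## III. LSE Versus DNLSE

Measure length in units of $1/\beta$ and time in units of $1/\beta^2$, and set $\varepsilon=2H/\beta^2$ and $\gamma=\Gamma/\beta^2$. A small perturbation $p+iq$ of $\phi$ obeys
$$p_t=L_-q,\qquad q_t=-L_+p-2\gamma q,\tag{4}$$
in which
$$L_0=-\partial^2+\omega-2gu,\qquad L_+=L_0-4gu,\qquad L_-=L_0-\varepsilon.$$
Here $L_0$ is the LSE operator in the potential created by the wave, and $L_0\phi=0$. As in [5], the growth rates $\lambda$ satisfy $\lambda(\lambda+2\gamma)=-\mu$, where $\mu$ is an eigenvalue of
$$B_\varepsilon=L_-L_+ .$$
A negative $\mu$ gives a positive $\lambda$ at every damping. Both roots $\lambda$ have negative real part exactly when
$$(\operatorname{Im}\mu)^2<4\gamma^2\operatorname{Re}\mu,\tag{5}$$
and one has positive real part when the inequality is reversed.

Let $\mathcal H_\theta$ be the $L^2$ space of functions with $p(x+2K)=e^{i\theta}p(x)$. The spectrum on the line is the union of the discrete spectra in $\mathcal H_\theta$ for $0\le\theta\le\pi$. We write $T[p]=\langle Tp,p\rangle$, and $\operatorname{ind}T$ for the number of negative eigenvalues of $T$. The operators $L_0$ and $L_+$ are the one-gap and two-gap Lamé operators, whose bands are classical [13].

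| wave | spectrum of $L_0$ | top of first band of $L_+$ | second band of $L_+$ |
|---|---|---|---|
| cn | $[-m',0]\cup[m,\infty)$ | $-3m$ | $[0,3m']$ |
| dn | $[0,m']\cup[1,\infty)$ | $-3$ | $[-3m',0]$ |
| sn | $[-1,-m]\cup[0,\infty)$ | $0$ | $[3m,3]$ |

The eigenfunctions at the edges of each first band are even. For $0<\theta<\pi$ the operator $L_+$ is invertible, with index 1 for cn and sn waves and index 2 for dn waves.

We need three general facts. The first is a form of the Jones–Grillakis criterion [14].

**Lemma 1.** *In $\mathcal H_\theta$ or in a box, let $L_+$ be invertible. If $\operatorname{ind}L_->\operatorname{ind}L_+$, or if $\operatorname{ind}L_-+\dim\ker L_-<\operatorname{ind}L_+$, then $B_\varepsilon$ has a negative eigenvalue.*

*Proof.* For small $t>0$ the index of $L_-+tL_+^{-1}$ differs from $\operatorname{ind}L_+$. For large $t$ this form is negative on the negative subspace of $L_+$. On the positive subspace it is at least $2\sqrt t-\|L_--L_+\|>0$. So the index changes, and $L_-q=-tL_+^{-1}q$ has a nonzero solution for some $t>0$. ∎

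Next let $B_\varepsilon p=\mu p$, and put $q=L_+p$ and $r=\|q\|/\|p\|$. Then
$$L_-[q]=\mu L_+[p],\qquad \mu\|p\|^2=\|q\|^2+\langle q,(4gu-\varepsilon)p\rangle.\tag{6}$$
In particular,
$$\mu\notin\mathbb R\ \Longrightarrow\ L_+[p]=L_-[q]=0.\tag{7}$$
We call $\mu$ *exceptional* if it has an eigenvector with $L_+[p]\le0$.

**Lemma 2.** *Negative and exceptional eigenvalues are bounded, uniformly in $\theta$ and in bounded $\varepsilon$. For the cn wave every nonreal eigenvalue satisfies*
$$(\operatorname{Im}\mu)^2\le4m^2(\operatorname{Re}\mu+m^2).\tag{8}$$

*Proof.* Let $c$ denote various constants. By (6), $|\mu-r^2|\le cr$, which bounds the negative eigenvalues. Any other exceptional eigenvalue has $L_+[p]\le0$ and $L_-[q]\le0$. Hence $\|p'\|\le c\|p\|$ and $\|q'\|\le c\|q\|$. Then $\|q\|^2=\langle L_+p,q\rangle\le c\|p\|\|q\|$, so $r$ and $\mu$ are bounded.

For nonreal $\mu$ we have $\langle q,p\rangle=0$, so $4u-\varepsilon$ in (6) may be replaced by $4u-2m$. This gives $|\mu-r^2|\le2mr$. Maximizing $4m^2r^2-(r^2-\operatorname{Re}\mu)^2$ over $r^2$ gives (8). ∎

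**Lemma 3.** *For a Hill operator with real potential, the sum of the two lowest Floquet eigenvalues is strictly decreasing in $\theta\in(0,\pi)$.*

*Proof.* The eigenvalues $z_1<z_2<\cdots$ solve $\Delta(z)=t$, where $\Delta$ is the discriminant and $t=2\cos\theta$. We have $\Delta'(z_1)<0<\Delta'(z_2)$, and the Hadamard product of $\Delta-t$ gives
$$\frac{|\Delta'(z_1)|}{\Delta'(z_2)}=\prod_{j\ge3}\frac{z_j-z_1}{z_j-z_2}>1.$$
Hence $d(z_1+z_2)/dt=1/\Delta'(z_1)+1/\Delta'(z_2)>0$. ∎

## IV. The Integrable Limit

We begin at $\varepsilon=0$, for cn and sn waves. The algebra below is a form of the squared-eigenfunction method used in [11,12].

Let $0<\theta<\pi$. Since $\phi(x+2K)=-\phi(x)$, the antiderivative $w=\partial^{-1}(\phi p)$ is uniquely defined in $\mathcal H_{\theta+\pi}$. Introduce the skew operator $J=\partial+4g\phi\partial^{-1}\phi$ and the recursion operator $N=\omega-\partial J$, so that
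$$Np=L_0p-2gup-4g\phi'w=L_+p+2gup-4g\phi'w.$$
From $\phi L_0p=(\phi'p-\phi p')'$ we get $\partial^{-1}(\phi Np)=\phi'p-\phi p'-2guw$. Therefore
$$g(N^2-B_0)p=2L_0(up)-4L_0(\phi'w)-2uNp-4\phi'(\phi'p-\phi p'-2guw).$$
Using $L_0\phi'=4gu\phi'$, the terms in $L_0p$, $p'$ and $w$ cancel. What remains is $4(\phi\phi''-\phi'^2+gu^2)p=-4Cp$. Thus
$$B_0=N^2+4gC.\tag{9}$$

The same formula for $\phi L_0p$ gives $L_+\partial=JL_0$, whose adjoint is $\partial L_+=L_0J$. Hence $L_0L_+\partial=\partial L_+L_0$. This is an identity of differential operators, so $\partial L_+$ commutes with $B_0$ for every $\theta$, including $0$ and $\pi$.

With $v=\partial^{-1}p$, the equation $Np=(z+\omega)p$ becomes
$$v'=p,\qquad p'=-zv-4g\phi w,\qquad w'=\phi p.\tag{10}$$
Let $M(z)$ be the transfer matrix of (10) over a length $2K$, followed by $w\mapsto-w$. It has determinant $-1$ and preserves $zv^2+p^2+4gw^2$. Its eigenvalues are therefore $-1$ and a reciprocal pair with sum $\Delta(z)=1+\operatorname{tr}M(z)$. The function $\Delta$ is real and entire, and of order at most $1/2$ by Gronwall's inequality.

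Factorizing $B_0-\mu$ by means of (9), we find that the eigenvalues of $B_0$ in $\mathcal H_\theta$ are exactly
$$\mu=(z+\omega)^2+4gC,\qquad \Delta(z)=2\cos\theta.\tag{11}$$
By continuity, these numbers are also eigenvalues at $\theta=0$ and $\theta=\pi$.

**Lemma 4.** *For the cn wave, every eigenvalue of $B_0$ in every $\mathcal H_\theta$ has $\operatorname{Re}\mu\ge0$.*

*Proof.* We first show that the spectrum lies in $[0,\infty)$ for $\theta=0$ and $\theta=\pi$. This holds on odd functions, where $L_0>0$ and $L_+\ge0$. Suppose an even $p$ has an eigenvalue $\mu\notin[0,\infty)$. Then $(L_+p)'$ is odd and satisfies the same equation, so it vanishes. Thus $L_+p$ is a nonzero constant, and $L_+L_01=\mu$. But direct calculation gives $L_+L_01=\omega^2+4C=1$, a contradiction.

Now put $b=2\sqrt C$ and $\Sigma=\Delta^{-1}([-2,2])$. By (11), it suffices to prove $|\operatorname{Im}z|\le b$ on $\Sigma$.

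A point of $\Sigma$ with $\operatorname{Im}z>b$ gives $\mu\notin[0,\infty)$. Such points form a bounded set by Lemma 2, and they have $|\Delta|<2$ by the first paragraph. If any exist, let $z_0$ be one with the largest imaginary part, and put $t_0=\Delta(z_0)$.

If $\Delta'(z_0)=0$, at least four equally spaced arcs of $\Sigma$ leave $z_0$, and one of them rises. So $\Delta'(z_0)\ne0$, and $\Delta$ has a local inverse $z(t)$. Since $\operatorname{Im}z(t)$ is maximal at $t_0$, the number $\Delta'(z_0)$ is real. The Hadamard product gives
$$z''(t_0)=-\frac{\Delta''(z_0)}{\Delta'(z_0)^3}=-\frac2{\Delta'(z_0)^2}\sum_j\frac1{z_0-z_j},$$
where the $z_j$ are the other zeros of $\Delta-t_0$. None lies higher than $z_0$, and one of them is $\bar z_0$. Hence $\operatorname{Im}z''(t_0)>0$, which contradicts maximality. ∎

## V. Defocusing Fluids

**Proposition 1.** *For the sn wave, let $0<\theta<\pi$ and let $\Lambda_1$ be the lowest eigenvalue of $L_0$ in $\mathcal H_\theta$. If $\Lambda_1<\varepsilon<0$, every eigenvalue of $B_\varepsilon$ is real and positive.*

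*Proof.* Let $y_1'=\phi y_1+cy_2$ and $y_2'=-cy_1-\phi y_2$, with $z=4c^2$. Then
$$(v,p,w)=\big(-y_1y_2/c,\ y_1^2-y_2^2,\ (y_1^2+y_2^2)/2\big)$$
solves (10). Moreover $y_1$ solves the Hill equation $-y''+(\phi^2+\phi')y=(z/4)y$, of period $4K$.

The map $(y_1,y_2)(x)\mapsto(y_2,-y_1)(x+2K)$ acts on solutions with determinant 1. An eigenvector with eigenvalue $\varrho$ has Hill multiplier $-\varrho^2$, and it gives $p(x+2K)=-\varrho^2p(x)$. So $\Delta$ is the discriminant of this Hill equation.

For $z=(1\pm k)^2$, system (10) has the solution $(\phi,\phi',(u\pm k)/2)$. Its quadratic invariant vanishes, so it has the product form above, with
$$y_1^2\propto1\pm f,\qquad f=k\,\mathrm{sn}^2+\mathrm{cn}\,\mathrm{dn}.$$
Here $f(0)=1$, $f(2K)=-1$ and $f'=-\mathrm{sn}\,(\mathrm{dn}-k\,\mathrm{cn})^2$. So each of these $y_1$ has one zero per period, and $(1\pm k)^2$ are the two lowest antiperiodic values of $z$.

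For $0<\theta<\pi$ we therefore have $z_1<(1-k)^2$ and, by Lemma 3, $z_1+z_2>2(1+m)$. By (11), the eigenvalues $\mu_j=(z_j-1-m)^2-4m$ of $B_0$ satisfy
$$0<\mu_1<\mu_2<\cdots.$$

At $k=0$ we have $L_0=L_+=-\partial^2-1$. There $\mu_1$ is algebraically simple and its eigenvector has $L_+[p_1]<0$. Both properties persist for all $k$, because $\mu_1$ never meets another eigenvalue and $L_+[p_1]$ cannot vanish at a simple real eigenvalue.

On the $L_+$-orthogonal complement of $p_1$ the form $L_+$ is positive definite, and $B_0^{-1}$ is compact and self-adjoint with respect to it. Since $L_0^{-1}=L_+B_0^{-1}$, it follows that $L_+-tL_0^{-1}>0$ on the whole space for any fixed $t\in(\mu_1,\mu_2)$.

For $\Lambda_1<\varepsilon<0$, passing from $L_0$ to $L_-$ raises every eigenvalue without changing its sign. Hence $L_-^{-1}\le L_0^{-1}$, and an eigenvector of $B_\varepsilon$ satisfies
$$(\mu-t)\,L_-^{-1}[p]=(L_+-tL_-^{-1})[p]>0.$$
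Thus $\mu$ is real. As $\varepsilon$ decreases from $0$, no eigenvalue crosses zero, since $B_\varepsilon$ is invertible. None arrives from $-\infty$, by Lemma 2. ∎

## VI. Focusing Fluids

For the cn wave nonreal eigenvalues do occur [10,12], and we must keep them in the right half-plane.

In this section $\mathcal H$ is either $\mathcal H_\theta$ with $0<\theta<\pi$, or the even part of $\mathcal H_\pi$. In $\mathcal H$ the eigenvalues of $L_+$ satisfy $\nu_1\le-3m$ and $\nu_j>0$ for $j\ge2$. The two lowest eigenvalues of $L_0$ are $-\sigma\in[-m',0]$ and $\Lambda_2>m$. We assume throughout that $0<\varepsilon<\Lambda_2$.

The form $L_+$ is nondegenerate with one negative direction, and $B_\varepsilon^{-1}$ is compact and self-adjoint with respect to it. Pontryagin's theorem [15] states that such an operator has an eigenvector with $L_+[p]\le0$. So an exceptional eigenvalue $\mu_*(\varepsilon)$ exists. It is unique up to complex conjugation, since otherwise two $L_+$-orthogonal eigenvectors would span a plane on which $L_+\le0$. We choose $\operatorname{Im}\mu_*\ge0$.

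By Lemma 2 and elliptic regularity, $\mu_*$ is locally bounded and limits of exceptional eigenvalues are exceptional. Hence $\mu_*$ is continuous. By analytic perturbation theory [16], $\mu_*$ and its eigenspace are analytic outside a locally finite set of $\varepsilon$.

Let $\tilde p$ be an eigenvector for $\bar\mu_*$, and put $\tilde q=L_+\tilde p$. Differentiating $B_\varepsilon p=\mu_*p$ and pairing with $\tilde q$ gives
$$\mu_*'\,\langle q,\tilde p\rangle=-\langle q,\tilde q\rangle.\tag{12}$$
Paths of such eigenvalues under rank-one perturbations were studied in [17]. Our perturbation has infinite rank, and it obeys the following law.

**Lemma 5.** *At a point of analyticity, if $\mu_*$ is real then $\mu_*'\ge3m$. If $\mu_*$ is nonreal and $L_+[q]<0$, then*
$$\operatorname{Re}\mu_*'\ge-\frac{L_+[q]}{4\|q\|^2}.\tag{13}$$

*Proof.* In the real case take $\tilde p=p$ with $L_+[p]\le0$. Then (12) forces $L_+[p]<0$, and
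$$\mu_*'=\|q\|^2/|L_+^{-1}[q]|\ge|\nu_1|\ge3m.$$

In the nonreal case take $\tilde p(x)=\overline{p(-x)}$. Expand $p$ in an orthonormal eigenbasis of $L_+$ that is fixed by this conjugation. By (7), the coefficients $p_j$ can be normalized so that
$$p_1=|\nu_1|^{-1/2},\qquad \nu_jp_j^2=\rho_j\zeta_j,\qquad \rho_j\ge0,\qquad|\zeta_j|=1,\qquad\sum\rho_j=1.$$
Here and below $j\ge2$.

Put $\tau=1-\sum\rho_j\zeta_j=-\langle q,\tilde p\rangle$. It is nonzero, since otherwise the form $L_+$ would vanish on the span of $p$ and $\tilde p$. Also $|1-\tau|\le1$, so $\operatorname{Re}\tau\ge|\tau|^2/2$. With $D^2=\sum\rho_j\nu_j^2$ we have
$$\mu_*'=\frac{|\nu_1|+\sum\rho_j\nu_j\zeta_j}{\tau},\qquad L_+[q]=D^2-\nu_1^2,\qquad\|q\|^2\ge|\nu_1|.$$

Since $\sum\rho_j\operatorname{Im}(\bar\tau\zeta_j)=-\operatorname{Im}\tau$, Jensen's inequality gives
$$\sum\rho_j\big(\operatorname{Re}(\bar\tau\zeta_j)\big)^2\le|\tau|^2-(\operatorname{Im}\tau)^2=(\operatorname{Re}\tau)^2.$$
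The Cauchy–Schwarz inequality and $D<|\nu_1|$ now give
$$\operatorname{Re}\mu_*'\ge(|\nu_1|-D)\frac{\operatorname{Re}\tau}{|\tau|^2}\ge\frac{|\nu_1|-D}2\ge\frac{\nu_1^2-D^2}{4|\nu_1|},$$
and (13) follows. ∎

The hypothesis of this law holds whenever the eigenvalue is close to the left half-plane.

**Lemma 6.** *If $\mu$ is a nonreal eigenvalue with $\operatorname{Re}\mu<m\varepsilon/100$, then $L_+[q]\le-(m/25)\|q\|^2$.*

*Proof.* *Step 1: reduction.* Let $h=\omega+(\theta/2K)^2$ be the lowest eigenvalue of $-\partial^2+\omega$ in $\mathcal H_\theta$. Testing $L_0$ on $e^{i\theta x/2K}$ gives $-\sigma\le h-2a$. Hence
$$h\ge\max(\omega,\ 2a-\sigma).\tag{14}$$
We have $L_+=3L_0-2(-\partial^2+\omega)$, and $L_0[q]=\varepsilon\|q\|^2$ by (7). So $L_+[q]\le(3\varepsilon-2h)\|q\|^2$, and it suffices to prove
$$h-\tfrac32\varepsilon\ge m/50.\tag{15}$$

*Step 2: the ground state.* Let $e$ be the normalized ground state of $L_0$ in $\mathcal H$. Then $|e|^2\propto u+\sigma$. For $\theta=\pi$ this is clear, as $e\propto\phi$. Otherwise both functions solve
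$$y'''=4(\omega+\sigma-2u)y'-4u'y.$$
The solutions of this equation are spanned by $e^2$, $|e|^2$ and $\bar e^2$, and only multiples of $|e|^2$ have period $2K$.

Put $u_e=\langle ue,e\rangle$. We have $a\le m/2$, because $a/m$ is the mean of $\cos^2t$ on $[0,\pi/2]$ with the increasing weight $(1-m\sin^2t)^{-1/2}$. Using (3) and $\sigma\le m'$,
$$3u_e-2m=\frac{m'(m-2a)+\sigma(3a-2m)}{a+\sigma}\ge-\frac{\sigma(m-a)}{a+\sigma}.\tag{16}$$
In particular $u_e\ge m/3$, so $A:=-L_+[e]=\sigma+4u_e$ exceeds $m$.

*Step 3: a constraint on $\varepsilon$ and $\sigma$.* Let $\kappa=\sigma+\varepsilon$, so that $L_-e=-\kappa e$. Since $L_+p=\mu L_-^{-1}p$, equation (7) gives $L_-^{-1}[p]=0$. As $L_->0$ on $e^\perp$, we may normalize $p=e+v$ with $v\perp e$, and then $L_-^{-1}[v]=1/\kappa$. Put
$$X=\operatorname{Re}\langle L_+v,e\rangle=4\operatorname{Re}\langle(m-u)v,e\rangle.$$

Pairing the eigenvalue equation with $e$ gives $\operatorname{Re}\mu=\kappa(A-X)$. The hypothesis therefore implies $X>0.99A$. From $L_+[p]=0$ we get $L_+[v]=A-2X$. With $\eta=\|v\|^2$, two uses of the Cauchy–Schwarz inequality give
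$$\begin{aligned}\kappa\eta^2\le L_-[v]&=A-2X+(4m-\varepsilon)\eta-4\langle(m-u)v,v\rangle\\&\le(4m-\varepsilon)\eta-\Big(2X-A+\frac{X^2}{4(m-u_e)}\Big).\end{aligned}$$
The last bracket exceeds $0.98\,G$, where
$$G=A+\frac{A^2}{4(m-u_e)}=\frac{(\sigma+4u_e)(4m+\sigma)}{4(m-u_e)}.$$
So $\kappa\eta^2-(4m-\varepsilon)\eta+0.98\,G<0$ for some $\eta>0$. In terms of $\xi=\varepsilon/m$ and $s=\sigma/m$, this requires
$$\xi<4,\qquad(4-\xi)^2>3.92\,(\xi+s)\,G/m.\tag{17}$$

*Step 4: a bound on $a$.* The ratio $R=(m-a)/a$ satisfies $R\le R_0:=m'^{-1/4}$. Indeed, the standard derivatives of $K$ and $E$ give $da/dm=(1-a^2/C)/2$, that is,
$$\frac{dR}{dm}=\frac{1-R^2}{2m}+\frac1{2m'},\qquad R(0^+)=1=R_0(0).$$
The condition for $R_0$ to be a supersolution reduces to $R_0\ge2R_0^2/(1+R_0^2)$, which is true. So $R-R_0$ decreases wherever it is positive, and it never becomes positive.

*Step 5: the case $m'\ge(3/5)^4$.* Here $R\le5/3$, so $a\ge3m/8$. Then (16) gives $u_e/m\ge(6+11s)/(9+24s)$. Since $G$ increases with $u_e$,
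$$\frac Gm-\frac{13}2\ge\frac{18-102s+149s^2+24s^3}{4(3+13s)}>0,$$
where we used $102^2<4\cdot18\cdot149$. Now (17) gives $(4-\xi)^2>25.48(\xi+s)$. Hence $\xi<0.485$, and
$$\tfrac32\xi+s<\frac\xi2+\frac{(4-\xi)^2}{25.48}<0.73,$$
because the middle expression increases with $\xi$. By (14), $h/m\ge0.75-s$, and (15) follows.

*Step 6: the case $m'<(3/5)^4$.* Here $m'R\le m'^{3/4}<1/4$, so
$$\frac{\sigma(m-a)}{m(a+\sigma)}\le\frac{m'(m-a)}{m(a+m')}=\frac{m'R}{1+m'R}<\frac15.$$
By (16), $u_e\ge3m/5$, and so $G\ge6m$. Then (17) gives $\xi<0.52$. By (14), $h/m\ge1-m'/m>0.85$, and (15) follows again. ∎

**Proposition 2.** *For $0<\varepsilon<\Lambda_2$, the eigenvalues of $B_\varepsilon$ in $\mathcal H$ are real and positive, apart from at most one conjugate pair. That pair satisfies*
$$\operatorname{Re}\mu\ge\frac{m\varepsilon}{100},\qquad\frac{(\operatorname{Im}\mu)^2}{4\operatorname{Re}\mu}\le m^2\Big(1+\frac{100m}\varepsilon\Big).\tag{18}$$

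*Proof.* Let $d(\varepsilon)=\operatorname{Re}\mu_*-m\varepsilon/100$. As $\varepsilon\to0$, the eigenvalue $\mu_*$ stays bounded and its limit points are eigenvalues of $B_0$. So $\liminf_{\varepsilon\to0}d\ge0$ by Lemma 4. By Lemmas 5 and 6, the continuous function $d$ is nondecreasing on any interval where it is negative. Hence $d\ge0$ everywhere. Together with (8), this proves (18).

All other eigenvalues are real and nonzero, with $L_+[p]>0$. If one were negative, (6) would give $L_-[q]<0$. The corresponding vector $q_*$ for $\mu_*$ has $L_-[q_*]\le0$ and is $L_-$-orthogonal to $q$. Then $L_-\le0$ on a plane. This is impossible, since $L_-$ is invertible with index 1. ∎

## VII. Pseudoentangled Trains

We return to physical units. A wave on the line is called *spectrally stable* if no growth rate has positive real part.

**Theorem 1.** *Consider the periodic solutions of (2) on the whole line.*

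1. *A cn or sn wave is unstable at every damping unless*
$$0<2gH\le U.\tag{19}$$
2. *An sn wave satisfying (19) is spectrally stable at every damping.*
3. *A cn wave satisfying (19) is spectrally stable exactly when $\Gamma\ge\Gamma_*$, where the threshold satisfies*
$$0\le\Gamma_*\le U\sqrt{1+50\,U/H}.\tag{20}$$
4. *A dn wave with $H\le\Omega$ is unstable at every damping. The same holds for $H>\Omega$, except possibly at one value of $H/\beta^2$ for each modulus.*

*Proof.* Condition (19) says that $\varepsilon$ lies in the closed finite gap of $L_0$. Outside that gap, and for $\theta$ near $\pi$, the operator $L_-$ is either positive or has index at least 2. Lemma 1 then gives part 1.

Inside the gap, Proposition 1 or 2 applies for all $0<\theta<\pi$, and eigenvalues at $\theta=0,\pi$ are limits of these. This gives part 2. For part 3, let $(\Gamma_*/\beta^2)^2$ be the supremum of $(\operatorname{Im}\mu)^2/(4\operatorname{Re}\mu)$ over the nonreal spectrum, or zero if there is none. Then (5) and (18) give the claim.

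For the dn wave, the second and third bands of $L_0$ touch at $\theta=0$, at a point $\Lambda_0$. Lemma 3 gives $0+\Lambda_0>m'+1=\omega$. Take $\theta>0$ small. If $\varepsilon<\Lambda_0$, then $L_-$ has at most one nonpositive eigenvalue. If $\varepsilon>\Lambda_0$, it has at least three negative ones. Since $\operatorname{ind}L_+=2$, Lemma 1 applies unless $\varepsilon=\Lambda_0$. Finally, $H\le\Omega$ means $\varepsilon\le\omega<\Lambda_0$. ∎

Now take $g=1$ and $0<H<\Omega$, so that the fluid at rest is stable. As $m\to1$ both cn and dn waves become trains of arbitrarily distant solitons, of the kind proposed in [3]. The in-phase (dn) trains are all unstable. The alternating (cn) trains all satisfy (19), since
$$U=\frac{m(\Omega+H)}{2m-1}>2H.$$
Moreover $U\to\Omega+H$, so the bound (20) stays finite. A single value of the damping therefore stabilizes the alternating trains at all large separations.

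The result passes to the single soliton, for which $U=\Omega+H$. The essential spectrum of its $B_\varepsilon$ is $[1-\varepsilon,\infty)$. Every isolated eigenvalue of a pulse is a limit of Floquet eigenvalues of periodic waves converging to it [18]. So its real eigenvalues are nonnegative and its nonreal ones obey (18) with $m=1$. The soliton is thus spectrally stable on the whole range $0<H<\Omega$ once $\Gamma$ reaches the bound in (20). This includes drives beyond the threshold treated in [8].

## VIII. Pseudoenergy Quantization

Let the field vanish at walls $x=0$ and $x=\ell$. The $n$th level $\Phi_n$ is the cn or sn wave with $n$ half-waves in the box. This requires $\beta\ell=2nK$, that is,
$$\omega K^2=\frac{(\Omega+H)\ell^2}{4n^2}.\tag{21}$$
The left side tends to $-\pi^2/4$ as $m\to0$. For sn waves it decreases to $-\infty$. For cn waves it increases to $+\infty$, since its derivative is $K^2(2C+\omega a)/C$, which is positive by (3). So the level exists, uniquely up to sign, exactly when
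$$g\,[\Omega+H+(n\pi/\ell)^2]>0.$$

Let $\mathcal E_1<\mathcal E_2<\cdots$ be the eigenvalues of the LSE
$$-y''+(\Omega+H-2g\Phi_n^2)\,y=\mathcal Ey,\qquad y(0)=y(\ell)=0,$$
and put $\mathcal E_0=-\infty$. By Sturm's theorem, $\mathcal E_n=0$. The *selection rule* is
$$\mathcal E_n<2H<\mathcal E_{n+1}\quad(g=1),\qquad\qquad\mathcal E_{n-1}<2H<\mathcal E_n\quad(g=-1).\tag{22}$$
Since $\mathcal E_{n+g}$ lies across the gap, the rule holds in particular whenever $0<2gH<U$.

**Theorem 2.** *For every level $n$ the following hold for the nonlinear equation (1) in $H_0^1(0,\ell)$.*

1. *If $2H$ lies outside the closure of the interval (22), the level is unstable at every damping.*
2. *If $g=-1$ and (22) holds, the level is exponentially asymptotically stable for every $\Gamma>0$.*
3. *If $g=1$ and (22) holds, there is a threshold $\Gamma_*$ obeying (20). The level is exponentially asymptotically stable for $\Gamma>\Gamma_*$ and has an oscillatory instability for $0<\Gamma<\Gamma_*$.*

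*Proof.* Extend a perturbation oddly across the walls and decompose it into Floquet components. The problem splits into the spaces $\mathcal H_{j\pi/n}$, $1\le j\le n-1$, and the parts of $\mathcal H_0$ and $\mathcal H_\pi$ that are odd about a node.

For the cn wave these two parts are the odd functions in $\mathcal H_0$, where $L_+>0$, and the even functions in $\mathcal H_\pi$. So $L_+$ is invertible with index $n$. For the sn wave $L_+>0$ on both parts, so it is invertible with index $n-1$. Lemma 1 now gives a positive growth rate in case 1.

Assume (22). For $g=-1$, Proposition 1 applies in each $\mathcal H_{j\pi/n}$, and $L_\pm>0$ on the two remaining parts. For $g=1$, Proposition 2 applies in each $\mathcal H_{j\pi/n}$ and in the even part of $\mathcal H_\pi$, and $L_\pm>0$ on the remaining part. Where $L_\pm>0$, all $\mu$ are positive. Define $\Gamma_*$ as before, now from finitely many nonreal eigenvalues. Then (5) and (18) give the stated signs of the growth rates.

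It remains to pass from growth rates to the nonlinear flow. Along solutions of (4), the quantity
$$Q=L_+[p]+L_-[q]+2\gamma\langle p,q\rangle$$
obeys $dQ/dt=-2\gamma Q$. It differs from the squared $H^1$ norm by a form bounded in $L^2$. The linear evolution $S(t)$ therefore satisfies
$$\|S(t)y\|_{H^1}\le c\,e^{-\gamma t}\|y\|_{H^1}+c_t\|y\|_{L^2}.$$
The embedding $H_0^1\subset L^2$ is compact, so Hennion's theorem [19] bounds the essential spectral radius of $S(1)$ by $e^{-\gamma}$. Outside that radius, the spectrum of $S(1)$ consists of isolated eigenvalues $e^\lambda$.

The nonlinearity is smooth on $H_0^1(0,\ell)$. Hence the time-one map is smooth near the level, with derivative $S(1)$. A fixed point of such a map is exponentially stable when the derivative has spectral radius below 1, and unstable when the radius exceeds 1 [20]. ∎

## IX. Concluding Remarks

The walls of a driven fluid allow a discrete family of standing waves, and the dynamics selects among them by the rule (22). The rule compares the net drive with a single level spacing of the LSE. It is the whole stability criterion in a defocusing fluid, and becomes so in a focusing fluid above the damping (20). On the line it reduces to (19), and distant bright solitons remain locked in a periodic train only when their signs alternate. This locking is classical, and we draw no conclusion about Bell inequalities.

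The results concern the cubic equation and states of constant phase. On the line they are spectral, while in a box they are nonlinear, with the borderline cases left open. The threshold $\Gamma_*$ is bounded rather than computed, and the constant in (20) has not been optimized.
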